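\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A sharp existence criterion for dynamic Markov bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a non-degenerate diffusion $\xi$ run with a deterministic clock $V$, where $V(1)=1$. A dynamic bridge is a process with the law of $\xi$ that is driven by noise independent of $Z$ and steered to $Z_1$ by a non-anticipating drift. In dimension one we prove that it exists if and only if $(V(t)-t)_+^{-1/2}$ is locally integrable on $[0,1)$. Its drift can have finite variation up to time $1$ if and only if this function is integrable on $[0,1]$. The coefficients need only be measurable. The conditions are sufficient in every dimension, and necessary for martingale diffusions of linear growth. For locally Lipschitz coefficients the bridge is a strong solution. This turns the theorem of Campi, \c Cetin and Danilova into an equivalence.

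\medskip
\noindent\textbf{AMS classification:} 60J60, 60H10, 60G44, 91G15
\end{abstract}

\section{Introduction}
Let $\xi$ be the $\R^d$-valued diffusion on $[0,1]$ given by
\begin{equation}\label{xi}
d\xi_t=a(t,\xi_t)\,dW_t+b(t,\xi_t)\,dt,\qquad \xi_0=0,
\end{equation}
and let the signal $Z$ have the law of $(\xi_{V(t)})$. The clock $V:[0,1]\to[0,1]$ is continuous and non-decreasing, with $V(1)=1$. An agent who watches $Z$ may add a drift to a copy of \eqref{xi} driven by an independent Brownian motion $B$. She wants the resulting process $X$ to end at $Z_1$. She also wants it to have the law of $\xi$, so that the drift is invisible to an observer of $X$ alone. Following \cite{CCD}, we call such an $X$ a dynamic bridge.

How large must her lead $\delta(t):=V(t)-t$ be? Our main result, Theorem \ref{main}, gives the answer
\begin{equation}\label{J}
J(T):=\int_0^T\frac{dt}{\sqrt{\delta(t)_+}}<\infty\qquad\text{for every }T<1,
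\end{equation}
where $1/0=\infty$. The criterion does not involve the coefficients. It allows the lead to vanish at time $0$ and at infinitely many later times.

The question has a probabilistic and a financial history. For Brownian $\xi$, the bridge with drift $(Z_t-X_t)/\delta(t)$ was studied in \cite{BP,FWY,Wu,Dan}, and F\"ollmer, Wu and Yor \cite{FWY} showed that no bridge exists when $\delta\equiv0$. The closest earlier result is Theorem 2.1 of Campi, \c Cetin and Danilova \cite{CCD}, who found the form of the drift for $d=1$ and $b=0$. They assume that $V'$ is bounded, that $\delta>0$ on $[0,1)$, and that $\delta$ obeys a rate condition at time $1$. They also require $a$ to be $C^{1,2}$ and bounded away from zero, with global bounds on the drift of the Lamperti transform and on its derivatives. For a related bridge to a hitting time, the same authors \cite{CCD2} allow $\delta(0)=0$ when $\delta^{-2}$ is integrable near $0$. They show there that $\delta$ can neither be negative nor vanish on an interval. The monograph \cite{CD} gives a systematic account of the subject. Ma and Tan \cite{MT} treat more general signals by dropping the martingale requirement on $X$, and Acciaio and \c Cetin \cite{AC} relate Kyle-type bridges to Schr\"odinger's problem. To our knowledge the set of admissible clocks had not been determined, even for Brownian motion.

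In the insider trading models of Kyle \cite{Kyle}, Back \cite{Back} and Back and Pedersen \cite{BP}, the drift is the insider's trading rate and $\delta$ measures her informational advantage. Our result says exactly when she can hide her trades and still bring the price to the fundamental value with a finite trading volume.

The proof does not use filtering equations. We build the bridge as a limit of couplings of the type introduced by Diaconis and Fill \cite{DF}; see \cite{BPS} for a diffusion version under smoothness assumptions. The drift is controlled by the identity between the energy of an information drift and an entropy, as in Ankirchner, Dereich and Imkeller \cite{ADI}. The entropy is in turn bounded by the Harnack inequality of Krylov and Safonov \cite{KS}. Necessity rests on a tracking argument: any bridge stays within about $\sqrt{\delta}$ of the signal, and keeping it there costs about $\delta^{-1/2}$ per unit of time.

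Section \ref{s:form} states the theorem and proves two auxiliary lemmas. Section \ref{s:gauss} illustrates it in the Gaussian case, Section \ref{s:gen} contains the proof, and Section \ref{s:fin} gives the financial consequence. Two analytic estimates are deferred to the Appendix.

\section{Formulation of the problem and auxiliary results}\label{s:form}
The following assumption is in force throughout.

\begin{assumption}\label{A1}
The functions $a:[0,1]\times\R^d\to\R^{d\times d}$ and $b:[0,1]\times\R^d\to\R^d$ are Borel, and $a$, $a^{-1}$, $b$ are bounded on bounded sets. From every starting point $(s,x)$, the equation in \eqref{xi} has a non-exploding weak solution, unique in law.
\end{assumption}

Uniqueness is automatic if $d=1$ or if $a$ is continuous \cite[Chapters 7 and 10]{SV}. If $d=1$ and $b=0$, so is non-explosion. Indeed, a continuous local martingale cannot tend to $\pm\infty$, and local boundedness of $a$ prevents infinitely many crossings of an interval in finite time.

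We write $P_{s,x}$ for the law of the solution, $P:=P_{0,0}$, and $P_{s,t}(x,\cdot)$ for the transition kernels. The filtration generated by a process $Y$ is $\cF^Y$. A \emph{set-up} is a filtered probability space $(\Omega,\cG,(\cG_t),\bP)$ with continuous adapted processes $B$ and $Z$ such that:
\begin{itemize}
\item $Z_0$ has law $P_{0,V(0)}(0,\cdot)$, and given $\cG_t$ the process $(Z_s)_{s\ge t}$ has the law of $(\xi_{V(s)})_{s\geq t}$ under $P_{V(t),Z_t}$;
\item $B$ is a $d$-dimensional Brownian motion for the filtration $\cH_t:=\cG_t\vee\sigma(Z)$.
\end{itemize}
The setting of \cite[Theorem 2.1]{CCD}, including the law of $Z_0$, is of this form. A continuous $(\cG_t)$-adapted process $X$ is a \emph{dynamic bridge} if it satisfies the following conditions.
\begin{itemize}
\item[\bf B1] For $t<1$, $X_t=\int_0^ta(s,X_s)\,dB_s+\int_0^tb(s,X_s)\,ds+A_t$, where $A$ has finite variation on $[0,T]$ for each $T<1$.
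\item[\bf B2] $X_1=Z_1$ a.s.
\item[\bf B3] $X$ has law $P$.
\end{itemize}
When $b=0$, and given B1, condition B3 says that $X$ is a local martingale in its own filtration. We ask for no Markov structure, absolute continuity or moments of $A$, which makes the necessity statement below stronger.

The bridge that we construct solves an equation of the form
\begin{equation}\label{sde}
dX_t=a(t,X_t)\,dB_t+\big\{b(t,X_t)+a(t,X_t)\gamma(t,X_t,Z_t)\big\}\,dt,\qquad X_0=0,\quad t<1.
\end{equation}
We call a solution \emph{canonical} if it satisfies B3 and
\begin{equation}\label{cond}
\bP(Z_t\in\cdot\mid\cF^X_t)=P_{t,V(t)}(X_t,\cdot),\qquad t<1.
\end{equation}
In that case $(X_t,Z_t)$ has the law of $(\xi_t,\xi_{V(t)})$. Hence $X_t=Z_t$ whenever $\delta(t)=0$, and B2 follows by letting $t\uparrow1$. So a canonical solution is a dynamic bridge.

For strong solutions we need some regularity.

\begin{assumption}\label{A2}
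On bounded sets, $a$ and $b$ are Lipschitz in $x$ and H\"older continuous in $t$, uniformly in the other variable.
\end{assumption}

Under this assumption $\xi$ has a positive continuous transition density $G(t,x;v,z)$, whose properties are recalled in the Appendix.

\begin{theorem}\label{main}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item Suppose \eqref{J} holds. Then there is a Borel function $\gamma$ such that \eqref{sde} has a canonical solution on some set-up. For canonical solutions, the pair $(X,Z)$ is Markov and its law is unique. If $J(1)<\infty$, then $\int_0^1|\gamma(t,X_t,Z_t)|\,dt<\infty$ a.s.
\item Suppose \eqref{J} and Assumption \ref{A2} hold. Then one can take
\begin{equation}\label{score}
\gamma(t,x,z)=a^*(t,x)\,\nabla_x\log G(t,x;V(t),z)\qquad\text{when }\delta(t)>0 .
\end{equation}
Every set-up carries exactly one canonical solution, and it is adapted to the completed filtration of $(B,Z)$. If moreover $\delta>0$ on $[0,1)$ and $V(0)<1$, then for every initial value $(X_0,Z_0)=(x,z)$ the equation has a unique strong solution on $[0,1)$, and $X_t\to Z_1$ a.s.\ as $t\uparrow1$.
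\item Conversely, suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $d=1$;
\item[(b)] $b=0$ and $|a(t,x)|\le C(1+|x|)$;
\item[(c)] for every $v$, the map $\mu\mapsto\mu P_{v,1}$ is injective on probability measures.
\end{enumerate}
If a dynamic bridge exists on some set-up, then \eqref{J} holds. If its process $A$ a.s.\ has finite variation on $[0,1)$, then $J(1)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\delta>0$ on $[0,1)$, then \eqref{J} is automatic. Thus part 2 contains \cite[Theorem 2.1]{CCD}, with no rate condition, no bound on $V'$ and no global bounds on $a$.

Two points remain open. For $d\ge2$ we do not know whether part 3 holds without (b) or (c). Also, when $\delta$ has zeros in $[0,1)$, uniqueness is asserted only among canonical solutions. For the coefficients considered in \cite{CCD}, Corollary \ref{c:ccd} removes this restriction.
\end{remark}

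From now on $(\cF_t)$ is the usual augmentation of $\cF^\xi$ under $P$, and
\[
\cT_v:=\sigma(\xi_u:u\ge v),\qquad \tau_R:=\inf\{t:|\xi_t|\ge R\}.
\]
The Brownian motion $W=\int a^{-1}(d\xi-b\,dt)$ is a functional of $\xi$. By uniqueness in law, every $(\cF_t)$-martingale is a stochastic integral with respect to $W$. We extend the coefficients to $t\in[-1,0)$ by $a=I$ and $b=0$. The constants $C_R$ depend only on $R$, $a$ and $b$, and may change from line to line. Stopping gives
\begin{equation}\label{exit}
E_{s,x}\Big[1\wedge\sup_{s\le u\le s+h}|\xi_u-x|^2\Big]\le C_Rh\quad(|x|\le R),\qquad
E\Big[\sup_{s\le u\le s+h}|\xi_u-\xi_s|^2;\ \tau_R>1\Big]\le C_Rh .
\end{equation}
In particular the variables $h^{-1/2}\sup_{s\le u\le s+h}|\xi_u-\xi_s|$ form a tight family under $P$.

\begin{lemma}\label{l:H}
Let $0<h\le1$, $|x|,|y|\le R$ and $-1\le s<s'<v\le 1$, with $h/2\le s'-s\le2h$ and $v-s'\ge h/2$. Then
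\[
P_{s',v}(y,\cdot)\le\exp\big\{C_R(1+|x-y|^2/h)\big\}\,P_{s,v}(x,\cdot).
\]
\end{lemma}
\begin{proof}
Suppose first that the coefficients are smooth, bounded and uniformly elliptic. Let $u(s,x)=P_{s,v}f(x)$, with $f\ge0$ bounded and continuous. The Harnack inequality \cite{KS} gives $u(s_2,x_2)\le C_Ru(s_1,x_1)$ whenever
\[
|x_1|,|x_2|\le R,\qquad |x_2-x_1|^2\le2(s_2-s_1),\qquad 0<s_2-s_1\le4(v-s_2).
\]
The constant depends only on local bounds for $a$, $a^{-1}$ and $b$. Apply this along $\lceil1+|x-y|^2/h\rceil$ equal steps from $(s,x)$ to $(s',y)$.

In general, approximate $aa^*$ and $b$ a.e.\ by such coefficients, keeping the local bounds. By Krylov's estimate \cite[Chapter 2]{Kr} and Assumption \ref{A1}, the laws converge weakly, and the inequality passes to the limit.
\end{proof}

Iterating the lemma gives $P_{s',v}(y,\cdot)\ll P_{s,v}(x,\cdot)$ for all $x,y$ and all $s<s'<v$. Together with \eqref{exit}, this shows that $P_{s,v}(x,\cdot)$ charges every ball.

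The next lemma provides a substitute for $a^*\nabla_x\log G$ when no density is available.

\begin{lemma}\label{l:info}
For each $v\in(0,1]$ there is a Borel function $g_v$ such that $\Gamma^v_s:=g_v(s,\xi_s,\xi_v)$, $s<v$, has the following properties.
\begin{enumerate}
\item[(i)] $E\int_t^{t+h}|\Gamma^v_s|^2\one_{s<\tau_R}\,ds\le C_R$ whenever $t+2h\le v$.
\item[(ii)] $W-\int_0^\cdot\Gamma_s^v\,ds$ is a Brownian motion on $[0,v)$ for the filtration $(\cF_s\vee\cT_v)$.
\item[(iii)] If $v<v'$, then $\Gamma_s^{v'}=E[\Gamma^v_s\mid\cF_s\vee\cT_{v'}]$ for a.e.\ $s<v$. The conditional expectation is taken on the sets $\{s<\tau_R\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a Borel set $S$ put $M^S_s=P(\xi_v\in S\mid\cF_s)$ and write $dM^S=H^S\cdot dW$. Note that $H^S=0$ a.e.\ on $\{M^S=0\}$. The process $H^S_s$ is the limit in $L^2(ds\otimes P)$ of $\eps^{-1}E[\one_S(\xi_v)(W_{s+\eps}-W_s)\mid\cF_s]$. By the Markov property, it is therefore a function of $(s,\xi_s)$, as is $M^S_s$.

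Take refining finite partitions $\Pi_n$ that generate the Borel sets, and define
\[
\Gamma_s^{v,n}=\sum_{S\in\Pi_n}\one_S(\xi_v)\,H^S_s/M^S_s .
\]
On $\{\tau_R>t\}$ let $\vartheta=(t+h)\wedge\tau_R$ and $m=P_{t-h,v}(\xi_t,\cdot)$. Put
\[
\mathrm{Ent}_s=\sum_{S\in\Pi_n}M_s^S\log\frac{M^S_s}{m(S)}\ \ge0 .
\]
Lemma \ref{l:H} gives $\mathrm{Ent}_\vartheta\le C_R(1+|\xi_\vartheta-\xi_t|^2/h)$. By It\^o's formula,
\[
E\Big[\int_t^\vartheta|\Gamma^{v,n}_s|^2ds\,\Big|\,\cF_t\Big]
=E\Big[\int_t^\vartheta\sum_{S\in\Pi_n}\frac{|H^S_s|^2}{M^S_s}\,ds\,\Big|\,\cF_t\Big]
\le2E[\mathrm{Ent}_\vartheta\mid\cF_t]\le C_R .
\]

Fix $T<v$ and consider the measure $\one_{s<T\wedge\tau_R}\,ds\otimes P$. Since $H^S$ is additive in $S$, the sequence $(\Gamma^{v,n})_n$ is a martingale for the $\sigma$-fields generated by the predictable sets and by the events $\{\xi_v\in S\}$, $S\in\Pi_n$. It is bounded in $L^2$ by the last display. Its limit $\Gamma^v$ is a function of $(s,\xi_s,\xi_v)$ and satisfies (i). Moreover, for $S\in\bigcup_n\Pi_n$,
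\[
E[\one_S(\xi_v)\Gamma^v_s\mid\cF_s]=H^S_s\qquad\text{for a.e. }s.
\]
Since $d\langle M^S,W\rangle=H^Sds$, it follows that $W-\int\Gamma^vds$, stopped at $T\wedge\tau_R$, is a martingale for $(\cF_s\vee\sigma(\xi_v))$. By the Markov property we may replace $\sigma(\xi_v)$ by $\cT_v$, and L\'evy's theorem gives (ii). Projecting this decomposition of $W$ onto the smaller filtration $(\cF_s\vee\cT_{v'})$ gives (iii).
\end{proof}

\section{The Gaussian case}\label{s:gauss}
Let $a=I$ and $b=0$. Equation \eqref{sde} becomes
\[
dX_t=dB_t+\frac{Z_t-X_t}{\delta(t)}\,dt .
\]
For a canonical solution, $Z_t-X_t$ is centred Gaussian with covariance $\delta(t)I$. The expected variation of the drift on $[0,T]$ is therefore a constant multiple of $J(T)$. This explains the exponent in \eqref{J}. Part 3 of Theorem \ref{main} says that no other drift, whether non-linear, path-dependent or singular, can improve on it.

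\begin{example}\label{ex1}
Let $\delta(t)=c\,t^p(1-t)^q$, with $p\ge0$, $q\ge1$ and $0<c<1/q$. A dynamic bridge exists if and only if $p<2$. It can have a drift of finite variation on $[0,1]$ if and only if also $q<2$. For $p>0$ the agent starts with no private information.
\end{example}

\begin{example}\label{ex2}
The rate condition \cite[Assumption 2.1.2]{CCD} is $\lambda^2\Lambda\log\Lambda\to0$ as $t\uparrow1$, where
\[
\lambda(t)=\exp\Big(-\int_0^t\delta^{-1}\Big),\qquad \Lambda(t)=\int_0^t(1+V')\lambda^{-2}.
\]
Differentiation shows that $\Lambda=\delta\lambda^{-2}-\delta(0)$, and $\Lambda\to\infty$ because $\lambda(t)\le1-t$. So the condition is equivalent to $\delta(t)\int_0^t\delta^{-1}\to0$.

It fails for the Lipschitz clock given by $\delta(1-s)=\frac s4(\sin^2\log s+e^{-1/s})$. Indeed, a small neighbourhood of $s_n=e^{-n\pi}$ contributes at least a constant times $e^{1/(2s_n)}$ to the integral, while $\delta\ge s/4$ at $s=s_ne^{-\pi/2}$. Theorem \ref{main} nevertheless provides a bridge.
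\end{example}

\section{The general case}\label{s:gen}
We first construct a canonical solution, then prove uniqueness in law, and then pathwise uniqueness. In these three subsections we assume \eqref{J}, so that $\delta\ge0$ everywhere and $\delta>0$ a.e. Necessity is treated afterwards.

\subsection{Existence of a weak solution and the bridge property}
For given $n$, put $t_k=k2^{-n}$ and
\[
V_n(s)=v_k:=2^{-n}\lceil2^nV(t_{k+1})\rceil,\qquad s\in[t_k,t_{k+1}).
\]
Then $t_{k+1}\le v_k\le1$, and $V_n\downarrow V$ on $[0,1)$.

\begin{lemma}\label{l:drift}
There is a Borel function $\gamma$ such that $\Gamma_s:=\gamma(s,\xi_s,\xi_{V(s)})$ satisfies
\begin{align}
E\int_0^T|\Gamma_s|\one_{s<\tau_R}\,ds&\le C_R(1+J(T)),&&T\le1,\label{L1}\\
E\int_0^T|\Gamma^{V_n(s)}_s-\Gamma_s|\one_{s<\tau_R}\,ds&\longrightarrow0,&&T<1,\label{conv}\\
E\int_t^{t+h}|\Gamma_s|^2\one_{s<\tau_R}\,ds&\le C_R,&&h=\delta(t)/2 .\label{L2}
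\end{align}
\end{lemma}
\begin{proof}
Fix $v$. For a.e.\ $s<v$ with $V(s)\ge v$, Lemma \ref{l:info}(iii) and martingale convergence give
\begin{equation}\label{proj}
\Gamma_s^{V_n(s)}=E[\Gamma^v_s\mid\cF_s\vee\cT_{V_n(s)}]\longrightarrow E[\Gamma^v_s\mid\cF_s\vee\cT_{V(s)}],
\end{equation}
a.s.\ and in $L^1$ on $\{s<\tau_R\}$. By the Markov property the limit is a function of $(\xi_s,\xi_{V(s)})$. Letting $v$ run through the dyadic numbers defines $\Gamma_s=\lim_n\Gamma_s^{V_n(s)}$ for a.e.\ $s$. This limit is jointly measurable, so it can be written with a Borel function $\gamma$. Taking $v=V(t)$ in \eqref{proj} and using Lemma \ref{l:info}(i) gives \eqref{L2}.

Call a dyadic interval $[t,t+h)$ good if $\delta(t)\ge2h$, and bad otherwise. The interval $[0,1)$ is bad, and the maximal good intervals partition $\{\delta>0\}$. On a maximal good interval put
\[
k_R(s)=E[\,|\Gamma_s^{t+2h}|;\ s<\tau_R].
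\]
Its integral over that interval is at most $C_R\sqrt h$. By \eqref{proj}, $k_R(s)$ dominates the expectations of both $|\Gamma_s|\one_{s<\tau_R}$ and $|\Gamma_s^{V_n(s)}|\one_{s<\tau_R}$. So \eqref{L1} and \eqref{conv} will follow from the bound $\int_0^Tk_R\le C_R(1+J(T))$.

Let $N_j$ be the number of bad intervals of length $h=2^{-j}$ with left endpoint $t\le T$. If such an interval has $t>0$, then $\delta<3h$ on $[t-h,t)$, because $V$ is non-decreasing. Hence
\[
N_j\le1+2^j\,\big|\{s\le T:\delta(s)<3\cdot2^{-j}\}\big| .
\]
Every maximal good interval has a bad parent. Therefore
\[
\int_0^Tk_R\le C_R\sum_j2^{-j/2}N_j\le C_R\Big(1+\int_0^T\sum_{j:\,2^j<3/\delta(s)}2^{j/2}\,ds\Big)\le C_R(1+J(T)).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:ex}
With this $\gamma$, equation \eqref{sde} has a canonical solution on some set-up.
\end{proposition}
\begin{proof}
\emph{Step clocks.} Let $\eta$ have law $P$, and put $X^n_0=0$. Given $\eta$ and $X^n_{[0,t_k]}$, draw $X^n_{[t_k,t_{k+1}]}$ from the conditional law of $\xi_{[t_k,t_{k+1}]}$ given $(\xi_{t_k},\xi_{v_k})=(X^n_{t_k},\eta_{v_k})$. By the Markov property and induction on $k$,
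\begin{equation}\label{law}
\big(X^n_{[0,t]},\,\eta_{[V_n(t),1]}\big)\overset{d}{=}\big(\xi_{[0,t]},\,\xi_{[V_n(t),1]}\big),\qquad t<1.
\end{equation}
In particular $X^n$ has law $P$. By construction, $X^n_{[0,t]}$ is conditionally independent of $\eta$ given $\eta_{[0,V_n(t)]}$. Lemma \ref{l:info}(ii), applied on each step, shows that
\[
B^n:=W(X^n)-\int_0^\cdot g_{V_n(s)}\big(s,X^n_s,\eta_{V_n(s)}\big)\,ds
\]
is a Brownian motion on $[0,1)$ for $(\cF^{X^n}_t\vee\sigma(\eta))$. The integral converges absolutely because of the bound by $k_R$.

\emph{The limit.} The pairs $(X^n,\eta)$ have fixed marginals and are therefore tight. Along a subsequence, realise them as pairs $(X^n,\eta^n)$ converging a.s.\ uniformly to some $(X,\eta)$. Put $Z_t=\eta_{V(t)}$ and $\cG_t=\cF^{X,Z}_t$. The identity \eqref{law} passes to the limit and, by path continuity, holds for $(X,\eta)$ with $V$ in place of $V_n$. This gives B3 and \eqref{cond}.

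We shall use a consequence of Lusin's theorem: if $Y_n\to Y$ a.s.\ and all $Y_n$ have the same law, then $f(Y_n)\to f(Y)$ in probability for every Borel $f$. For bounded continuous $\Phi$ and $\Psi$, and for $v>V(t)$ or $v=1$, it lets us pass to the limit in
\[
\bE\big[\Phi(X^n_{[0,t]})\Psi(\eta^n)\big]=\bE\big[\Phi(X^n_{[0,t]})\,\bE[\Psi(\eta^n)\mid\eta^n_{[0,v]}]\big].
\]
All martingales of $\eta$ are continuous, so we may then let $v\downarrow V(t)$. Hence $Z$ has the Markov property with respect to $(\cG_t)$ required of a set-up.

The same consequence of Lusin's theorem gives $W(X^n)\to W(X)$ in probability. To treat the drifts, put
\[
\alpha^{n,m}_s=g_{V_m(s)}\big(s,X^n_s,\eta^n_{V_m(s)}\big),\qquad m\le n\le\infty,
\]
where $n=\infty$ refers to $(X,\eta)$. Put also $\alpha_s^{\infty,\infty}=\gamma(s,X_s,Z_s)$. By \eqref{law} and \eqref{conv}, for $T<1$,
\[
\lim_{m\to\infty}\ \sup_{m\le n\le\infty}\bE\int_0^T|\alpha^{n,n}_s-\alpha_s^{n,m}|\one_{s<\tau_R(X^n)}\,ds=0 .
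\]
For fixed $m$ and $s$, the law of $(X^n_{[0,s]},\eta^n_{V_m(s)})$ does not depend on $n\ge m$. So $\alpha_s^{n,m}\to\alpha_s^{\infty,m}$ in probability, and the processes $\alpha^{n,m}_s\one_{s<\tau_R(X^n)}$ are uniformly integrable on $[0,T]\times\Omega$. It follows that $B^n$ converges in probability, uniformly on $[0,T]$, to
\[
B:=W(X)-\int_0^\cdot\gamma(s,X_s,Z_s)\,ds .
\]
Thus $B$ is a Brownian motion for $(\cF_t^X\vee\sigma(\eta))$, it is $(\cG_t)$-adapted, and \eqref{sde} holds.
\end{proof}

\subsection{Uniqueness in law and the Markov property}
Let $X$ be any canonical solution. If $\delta>0$ on $[s,t]$, then $\int_s^t|\gamma(u,X_u,Z_u)|^2du<\infty$ a.s., by \eqref{cond} and \eqref{L2}. Apply Girsanov's theorem up to the time at which this integral reaches $N$, and let $N\to\infty$. We find that the conditional law of $X_{[s,t]}$ given $\cH_s$ has density
\begin{equation}\label{girs}
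L=\exp\Big(\int_s^t\gamma(u,\xi_u,Z_u)\cdot dW_u-\frac12\int_s^t|\gamma(u,\xi_u,Z_u)|^2du\Big)
\end{equation}
with respect to $P_{s,X_s}$. Here the path $Z$ is held fixed, and $L:=0$ when the second integral is infinite.

It remains to understand how $X$ leaves a zero of $\delta$. We use a coupling argument of Doeblin's type; see \cite{Ver} for the use of the Harnack inequality in such arguments.

\begin{lemma}\label{l:forget}
Let $\delta(l)=0$ and $\delta>0$ on $(l,t_*]$, and put $\zeta=(Z_u)_{u\ge l}$. Then $X_{t_*}$ is conditionally independent of $\cH_l$ given $\zeta$.
\end{lemma}
\begin{proof}
Fix $D\in\cH_l$, and for $l<t\le t_*$ put
\[
\phi_t=f_t(X_t,\zeta):=\bP(D\mid X_t,\zeta)-\bP(D\mid\zeta).
\]
By \eqref{girs}, $X_{[t,t_*]}$ is conditionally independent of $\cH_t$ given $(X_t,\zeta)$. So $\phi_t$ is unchanged if we condition on $X_{[t,t_*]}$ instead of $X_t$. Hence $\phi_t$ is a bounded martingale as $t$ decreases, and it converges as $t\downarrow l$. It suffices to show that the limit is $0$. Write $h=\delta(t)/2$. Since $h\to0$, we have $\phi_t-\phi_{t+h}\to0$ in probability.

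Let $\tilde X$ agree with $X$ up to time $t$ and then follow $P_{t,X_t}$, conditionally independently of everything else. We claim that the variables
\[
\int_t^{t+h}|\gamma(s,\tilde X_s,Z_s)|^2\,ds
\]
are tight. By \eqref{cond}, the pair $(\tilde X,(Z_s)_{s\ge t})$ has the law of $(\xi,(\xi'_{V(s)})_{s\ge t})$, where $\xi$ and $\xi'$ agree up to time $t$ and are conditionally independent afterwards. Put $t'=t+3h/2$. For $s\in[t,t+h]$ we have $V(s)\ge t+2h$. So on the event
\[
D_s=\big\{s<\tau_R,\ |\xi'_{t'}|\le R,\ |\xi'_{t'}-\xi_s|\le K\sqrt h\big\}
\]
Lemma \ref{l:H} gives $P_{t',V(s)}(\xi'_{t'},\cdot)\le C_{R,K}P_{s,V(s)}(\xi_s,\cdot)$. By \eqref{L2},
\[
\bE\int_t^{t+h}|\gamma(s,\xi_s,\xi'_{V(s)})|^2\one_{D_s}\,ds\le C_{R,K}\,E\int_t^{t+h}|\Gamma_s|^2\one_{s<\tau_R}\,ds\le C_{R,K}'.
\]
By \eqref{exit}, all the events $D_s$ occur together with probability close to $1$ when $R$ and $K$ are large, uniformly in $t$. This proves the claim.

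Consequently $1/L$ is tight, where $L$ is the density \eqref{girs} for $[t,t+h]$ evaluated along $\tilde X$. Therefore $\phi_t-f_{t+h}(\tilde X_{t+h},\zeta)\to0$ in probability as well. By boundedness,
\[
\int|\phi_t-f_{t+h}(y,\zeta)|\,P_{t,t+h}(X_t,dy)\longrightarrow0\quad\text{in probability.}
\]
Since $(X_t-Z_t)/\sqrt h$ is tight, Lemma \ref{l:H} allows us to replace the kernel here by $P_{t+h/2,t+h}(Z_t,dy)$, which is $\sigma(\zeta)$-measurable. So $\phi_t$ differs from a $\sigma(\zeta)$-measurable variable by a term tending to $0$ in $L^1$. As $\bE[\phi_t\mid\zeta]=0$, we conclude that $\phi_t\to0$.
\end{proof}

\begin{proposition}\label{p:law}
For canonical solutions, $(X,Z)$ is Markov and its law is unique.
\end{proposition}
\begin{proof}
We show that, for $s<t$, the conditional law of $X_t$ given $\cH_s$ is a function of $(X_s,Z_{[s,1]})$, and that this function is the same for all canonical solutions. If $\delta(t)=0$, then $X_t=Z_t$. If $\delta>0$ on $[s,t]$, the claim follows from \eqref{girs}.

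Otherwise let $l\ge s$ be the last zero of $\delta$ before $t$. By Lemma \ref{l:forget}, the law in question is that of $X_t$ given $Z_{[l,1]}$. To compare two canonical solutions, choose between them by tossing a coin at time $0$. The mixture is again canonical, and the lemma applied to the outcome of the toss shows that the two conditional laws agree.

This determines the law of $X$ given $Z$. The Markov property of the pair follows on conditioning on $\cG_s$, since the law of $Z_{[s,1]}$ given $\cG_s$ depends only on $Z_s$.
\end{proof}

\subsection{Strong solutions}
In this subsection Assumption \ref{A2} also holds. In the proof of Lemma \ref{l:info} we then have $H^S_s=a^*\int_S\nabla_xG(s,\xi_s;v,z)\,dz$, so that $g_v=a^*\nabla_x\log G$. Differentiation under the integral is justified by the bounds in the proof of Lemma \ref{l:est}. By \eqref{proj} and the Chapman--Kolmogorov equation, we may take $\gamma$ as in \eqref{score}.

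\begin{proposition}\label{p:strong}
Every set-up carries exactly one canonical solution, and it is adapted to the completed filtration of $(B,Z)$.
\end{proposition}
\begin{proof}
Let $X$ and $X'$ be solutions with the same $(B,Z)$, both satisfying B3 and \eqref{cond}. We only use that $B$ is a Brownian motion for a filtration to which both are adapted and which contains $\sigma(Z)$ at time $0$. Let $\tau$ be the first time at which $|X|\vee|X'|$ reaches $R$. Put $Y=|X-X'|^2$ and $F(u,x)=a(u,x)\gamma(u,x,Z_u)$, and define
\[
\kappa_u=\delta(u)\,\frac{\langle X_u-X'_u,\ F(u,X_u)-F(u,X'_u)\rangle}{Y_u},
\]
with $\kappa_u=-1$ if $Y_u=0$. We claim that
\begin{equation}\label{kappa}
\bE[\,|\kappa_u+1|;\ u<\tau]\ \text{ is bounded, and tends to $0$ as }\delta(u)\to0 .
\end{equation}

In the notation of Lemma \ref{l:est},
\[
F(u,x)-F(u,x')=aa^*(u,x)\big(\psi(x)-\psi(x')\big)+\big(aa^*(u,x)-aa^*(u,x')\big)\psi(x').
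\]
On $\{u<\tau\}$, part (i) of that lemma gives $|\kappa_u|\le C_R(r(X_u)+r(X'_u))$. It also shows that the second term contributes at most $C_R\sqrt{\delta(u)r(X'_u)}$ to $\kappa_u$. By \eqref{cond} and part (ii), $\kappa_u\one_{u<\tau}$ is bounded in $L^1$ and is asymptotically uniformly integrable as $\delta(u)\to0$. Finally, $(X_u-X_u')/\sqrt{\delta(u)}$ is tight, because both processes satisfy \eqref{cond}. Part (iii) then shows that $(\kappa_u+1)\one_{u<\tau}\to0$ in probability. This proves \eqref{kappa}.

If $\delta>0$ on $[s,t]$, It\^o's formula gives a linear equation for $Y$. Its solution on $\{t<\tau\}$ is
\begin{equation}\label{Y}
Y_t=Y_s\exp\Big(2\int_s^t\frac{\kappa_u}{\delta(u)}\,du+U_t-U_s\Big).
\end{equation}
Here $U$ is an It\^o process that does not depend on $s$ or $t$. Its coefficients are bounded before $\tau$, since $a$ and $b$ are locally Lipschitz.

If $\delta(t)=0$, then $Y_t=0$. If $\delta>0$ on $[0,t]$, then \eqref{Y} with $s=0$ gives $Y_t=0$ on $\{t<\tau\}$. Otherwise let $l$ be the last zero of $\delta$ before $t$ and let $s\downarrow l$, so that $Y_s\to0$. There are two cases on $\{t<\tau\}$.
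\begin{itemize}
\item If $\int_l^t\delta^{-1}<\infty$, the exponent in \eqref{Y} stays bounded, by \eqref{kappa}.
\item If $\int_l^t\delta^{-1}=\infty$, then \eqref{kappa} shows that $\int_s^t\kappa\delta^{-1}\big/\int_s^t\delta^{-1}\to-1$ in probability. So the exponent tends to $-\infty$ in probability.
\end{itemize}
In both cases $Y_t=0$ on $\{t<\tau\}$. Letting $R\to\infty$ gives $X=X'$.

We now use the Yamada--Watanabe argument (see \cite{Ku}), with the whole path $Z$ as initial datum. Take two copies of the solution of Proposition \ref{p:ex} that are conditionally independent given $(B,Z)$. They coincide by the above, so $X$ is a measurable function of $(B,Z)$. In a set-up, $\cG_t$ is conditionally independent of $(B,Z)$ given $\cF^{B,Z}_t$. Hence $X_t$ is $\cF_t^{B,Z}$-measurable up to null sets. The same function of $(B,Z)$ gives a canonical solution on any set-up.
\end{proof}

\begin{proposition}\label{p:every}
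Suppose that $\delta>0$ on $[0,1)$ and $c:=V(0)<1$. For every initial value $(x,z)$, the equation in \eqref{sde} has a unique strong solution on $[0,1)$, and $X_t\to Z_1$ a.s.
\end{proposition}
\begin{proof}
For $t<1$ the coefficients are locally Lipschitz in $x$, locally uniformly in $(t,z)$. So there is a unique strong solution up to an explosion time $e>0$.

Let $t_0=\max\{t:V(t)=c\}$, and note that $t_0<c$. On $[0,t_0]$ the signal is constant. There the solution is the Doob transform of $P_{0,x}$ by the true martingale $G(t,\xi_t;c,z)$. Hence $e>t_0$ a.s.

For $s\in(t_0,1)$, the variable $Z_s$ has a density. By Girsanov's theorem, the law of $(X_s,Z_s)$ on $\{e>s\}$ is then absolutely continuous on $\R^{2d}$. For the canonical solution this pair has a strictly positive density. So from Lebesgue-almost every point at time $s$, the solution exists on $[s,1)$ and converges to $Z_1$. The conclusion therefore holds a.s.\ on $\{e>s\}$. Let $s\downarrow t_0$.
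\end{proof}

\subsection{Necessity}
We no longer assume \eqref{J} or Assumption \ref{A2}. Let $X$ be an arbitrary dynamic bridge.

\begin{lemma}\label{l:close}
Under (a), (b) or (c) of Theorem \ref{main} we have $\delta\ge0$. Moreover, for every $\eps>0$ there is $L$ such that
\[
\bP\big(|X_t-Z_t|>L\sqrt{\delta(t)}\big)\le\eps\qquad\text{for all }t<1 .
\]
\end{lemma}
\begin{proof}
Fix $t$ and put $v=V(t)$. Compute the law of $X_1=Z_1$ given $X_t$ in two ways, first by conditioning on $\cG_t$ and then by B3. This gives
\begin{equation}\label{two}
\bE[P_{v,1}f(Z_t)\mid X_t]=P_{t,1}f(X_t)
\end{equation}
whenever $f(\xi_1)$ is integrable.

\emph{Case (c).} Let $\mu_x$ be the law of $Z_t$ given $X_t=x$. Then $\mu_xP_{v,1}=P_{t,1}(x,\cdot)$. If $v<t$, injectivity forces $\mu_xP_{v,t}$ to be a point mass, which is impossible because it charges every ball. If $v\ge t$, injectivity forces $\mu_x=P_{t,v}(x,\cdot)$, and \eqref{exit} concludes.

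\emph{Case (b).} Take $f(x)=x$ in \eqref{two}. Then
\[
\bE|X_t-Z_t|^2=E|\xi_v|^2-E|\xi_t|^2=\int_t^vE\,\mathrm{tr}\,aa^*(s,\xi_s)\,ds .
\]
The integrand is positive and bounded, which gives both assertions.

\emph{Case (a).} Put $u(s,x)=P_{s,1}\arctan(x)$ and $w=u(v,\cdot)$. By Lemma \ref{l:lip}, $u(s,\cdot)$ is increasing and locally bi-Lipschitz, uniformly in $s$. Jensen's inequality in \eqref{two} gives $Eu(v,\xi_v)^2\ge Eu(t,\xi_t)^2$. If $v<t$, the martingale $u(s,\xi_s)$ is then constant on $[v,t]$. This makes $\xi_t$ a function of $\xi_v$, which is impossible. Hence $v\ge t$.

Let $k$ be the projection of $\R$ onto $[-R,R]$, and put
\[
\chi(x,z)=\int_x^z\big(w(z)-w(y)\big)\,dk(y)\ \ge0 .
\]
This function equals $-k(x)w(z)$ plus a bounded function of $x$ plus a bounded function of $z$. By \eqref{two},
\[
\bE[k(X_t)w(Z_t)]=E[k(\xi_t)u(t,\xi_t)]=E[k(\xi_t)w(\xi_v)].
\]
The marginals of $(X_t,Z_t)$ and $(\xi_t,\xi_v)$ also agree. Therefore $\bE\chi(X_t,Z_t)=E\chi(\xi_t,\xi_v)$.

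Let $\vartheta=\inf\{s\ge t:|\xi_s|\le R\}$. If $\vartheta>v$, then $\chi(\xi_t,\xi_v)=0$. Otherwise $\xi_\vartheta=k(\xi_t)$, and
\[
\chi(\xi_t,\xi_v)=\chi(\xi_\vartheta,\xi_v)\le C_R\big(1\wedge|\xi_v-\xi_\vartheta|^2\big).
\]
So $E\chi(\xi_t,\xi_v)\le C_R\delta(t)$, by \eqref{exit} and the strong Markov property. On $[-R,R]^2$ we have $\chi(x,z)\ge|x-z|^2/C_R$. Hence the probability in the statement is at most $2P(\tau_R\le1)+C_R/L^2$. Choose first $R$ and then $L$.
\end{proof}

\begin{proposition}\label{p:nec}
Assume (a), (b) or (c). If $T\le1$ and $J(T)=\infty$, then with positive probability $A$ has infinite variation on $[0,T)$.
\end{proposition}
\begin{proof}
Put $N=\int a(u,X_u)\,dB_u$ and $A'=X-N$. It is enough to prove the claim for $A'$.

\emph{The cost of one interval.} Choose $R$ with $P(\tau_R>1)\ge1/2$. Let $s<t=s+h<1$. Define $\tilde N=\int_s^t\tilde a_u\,dB_u$, where $\tilde a_u=a(u,X_u)$ if $|X_u|\le R+1$ and $\tilde a_u=I$ otherwise. The variable $Y=Z_t-X_s$ is $\cH_s$-measurable, and $B$ is an $(\cH_u)$-Brownian motion. So
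\[
\bE[\,|\tilde N-Y|^2\mid\cH_s]\ge|Y|^2+h/C_R,\qquad \bE[\,|\tilde N-Y|^4\mid\cH_s]\le C_R(|Y|^2+h)^2 .
\]
By the Paley--Zygmund inequality there are $p,c_0>0$, depending only on $R$, $a$ and $b$, such that
\[
\bP\big(|\tilde N-Y|\ge2c_0\sqrt h\ \big|\ \cH_s\big)\ge6p .
\]
By B3 and \eqref{exit}, $\tilde N=N_t-N_s$ on $\{|X_s|\le R\}$, except on an event of probability at most $C_Rh$. Thus, for $h\le h_0:=p/C_R$,
\[
\bP\big(|N_t-N_s-Y|\ge2c_0\sqrt h\big)\ge2p .
\]
Now $N_t-N_s-Y=(X_t-Z_t)-(A'_t-A'_s)$. Take $L$ from Lemma \ref{l:close} with $\eps=p$, and put $K=L^2/c_0^2$. We obtain
\begin{equation}\label{cost}
\bP\big(|A'_t-A'_s|\ge c_0\sqrt h\big)\ge p\qquad\text{whenever }K\delta(t)\le h\le h_0 .
\end{equation}

\emph{Summing the costs.} For $\eps>0$ put $s_0=0$ and
\[
s_{i+1}=\inf\{t>s_i:\ t-s_i\ge K(\delta(t)+\eps)\}.
\]
Let $s_0<\dots<s_n$ be those of these times that are smaller than $T$, and put $h_i=s_{i+1}-s_i$ for $i<n$. Then $K\delta(s_{i+1})\le h_i$. Between $s_i$ and $s_{i+1}\wedge T$ we have $\delta(t)+\eps>(t-s_i)/K$. Hence
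\[
\int_0^T\frac{dt}{\sqrt{\delta(t)+\eps}}\le2\sqrt K\Big(1+\sum_{i<n}\sqrt{h_i}\Big).
\]
The terms with $h_i>h_0$ contribute at most $h_0^{-1/2}$ to the sum. Since $J(T)=\infty$, the sum $\Sigma$ of the remaining terms tends to infinity as $\eps\to0$.

Let $\Sigma'$ be the part of $\Sigma$ coming from the intervals on which the event in \eqref{cost} occurs. Then $0\le\Sigma'\le\Sigma$ and $\bE\Sigma'\ge p\Sigma$, so $\bP(\Sigma'\ge p\Sigma/2)\ge p/2$. The variation of $A'$ on $[0,T)$ is at least $c_0\Sigma'$. It is therefore infinite with probability at least $p/2$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
Part 1 follows from Propositions \ref{p:ex} and \ref{p:law}, together with \eqref{L1} for $T=1$ and \eqref{cond}. Part 2 follows from Propositions \ref{p:strong} and \ref{p:every}. Part 3 is Proposition \ref{p:nec}.
\end{proof}

\begin{corollary}\label{c:ccd}
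Let $d=1$ and $b=0$, and let $a$ satisfy the conditions imposed on it in \cite[Theorem 2.1]{CCD}. If \eqref{J} holds, then the canonical solution is the only solution of \eqref{sde} with the drift \eqref{score}. If \eqref{J} fails, there is no dynamic bridge.
\end{corollary}
\begin{proof}
Only uniqueness needs proof. Put $\ell(t,x)=\int_0^xdy/a(t,y)$, $\bar X_t=\ell(t,X_t)$ and $\bar Z_t=\ell(V(t),Z_t)$. Proposition A.1 of \cite{CCD}, which concerns only the coefficient $a$, states that the logarithm of the ratio between the transition density of $\ell(t,\xi_t)$ and the heat kernel has a bounded derivative in the initial point. The drift of $\ell(t,\xi_t)$ is bounded by hypothesis. Hence any solution satisfies
\[
d\bar X_t=dB_t+\Big\{\frac{\bar Z_t-\bar X_t}{\delta(t)}+\beta(t,\bar X_t,\bar Z_t)\Big\}dt
\]
with a bounded function $\beta$. Given $Z$, Girsanov's theorem removes $\beta$. The remaining linear equation is pathwise unique, because the squared difference of two solutions is non-increasing. So the law of $(X,Z)$ is unique, and every solution is canonical. Now apply Proposition \ref{p:strong}.
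\end{proof}

\section{Application to finance: strategies of finite variation}\label{s:fin}
Consider the market of \cite[Section 5]{CCD}, with $d=1$, $b=0$ and $a>0$ satisfying Assumption \ref{A2}. The asset pays $f(Z_1)$, where $f$ is strictly increasing. If the insider holds $\theta_t$ shares, the total demand is $Y=B+\theta$. The price is a function of $(t,X_t)$, where $dX_t=a(t,X_t)\,dY_t$ and $X_0=0$, and it equals $f(X_1)$ at time $1$.

The equilibrium criterion \cite[Lemma 5.1]{CCD} makes two demands on the strategy. It must be \emph{inconspicuous}, meaning that $Y$ is a Brownian motion in its own filtration. It must also be \emph{revealing}, meaning that $f(X_1)=f(Z_1)$.

\begin{corollary}
A continuous, $\cF^{B,Z}$-adapted strategy of finite variation on $[0,1]$ that is inconspicuous and revealing exists if and only if
\[
\int_0^1\frac{dt}{\sqrt{(V(t)-t)_+}}<\infty .
\]
In that case one can take $d\theta_t=\gamma(t,X_t,Z_t)\,dt$, with $\gamma$ given by \eqref{score}.
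\end{corollary}
\begin{proof}
For such a strategy, $X$ is a dynamic bridge with $dA=a(t,X_t)\,d\theta_t$. So $J(1)<\infty$ by part 3 of Theorem \ref{main}. Conversely, let $J(1)<\infty$ and let $X$ be the canonical solution. Then $\theta$ has finite variation, $Y=W(X)$ is a Brownian motion, and $X_1=Z_1$.
\end{proof}

\begin{remark}
The clocks with $\delta(t)=c(1-t)^q$, $q\ge2$ and $0<c<1/q$, satisfy all the assumptions of \cite{CCD}, by the reformulation in Example \ref{ex2}. For these clocks every inconspicuous revealing strategy has infinite total volume with positive probability. The strategy of \cite[Theorem 5.1]{CCD} must then be read as an improper integral at time $1$, and no other choice of strategy avoids this.
\end{remark}

\appendix
\section{Appendix}
We first recall some classical facts that hold under Assumption \ref{A2}; see \cite{Fr,LSU}. The density $G$ is the increasing limit of the Dirichlet Green functions of large balls. These functions solve the forward equation, which can be written in divergence form. The De Giorgi--Nash--Moser and Schauder estimates therefore apply to them. As a result, $G$ is finite, positive and jointly continuous for $t<v$. It satisfies the Chapman--Kolmogorov equation everywhere, and it is a classical solution of the backward equation in $(t,x)$.

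We use two further facts.
\begin{itemize}
\item The interior Schauder estimate. For a solution of the backward equation on $[t,t+h]\times\{|y-x|<3\sqrt h\}$, the rescaled $C^{2,\theta}$ norm at time $t$ on $\{|y-x|\le2\sqrt h\}$ is at most $C_R$ times the supremum norm on the cylinder. Here $|x|\le R$ and $\theta>0$.
\item The total variation distance between $P_{t,t+h}(x,\cdot)$ and $N(x,h\,aa^*(t,x))$ tends to $0$ with $h$, locally uniformly in $(t,x)$. This follows from the parametrix expansion \cite[Chapter 1]{Fr}, after modifying the coefficients outside a ball and using \eqref{exit}.
\end{itemize}

Fix $t$ with $\delta(t)=2h>0$, and put $v=V(t)$. Suppressing $t$ and $z$ from the notation, define
\begin{gather*}
q(x)=G(t,x;v,z),\qquad \psi=\nabla\log q,\qquad r(x)=\bar q(x)/q(x)\ge1,\\
\bar q(x)=\sup\{G(s,y;v,z):\ t\le s\le t+h,\ |y-x|\le3\sqrt h\}.
\end{gather*}

\begin{lemma}\label{l:est}
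Let Assumption \ref{A2} hold. The following statements hold uniformly in $t$ and in $|x|,|x'|\le R$. In (ii) and (iii), $z$ is random with law $P_{t,v}(x,\cdot)$.
\begin{enumerate}
\item[(i)] $|\psi(x)|\le C_R\sqrt{r(x)/h}$ and $|\psi(x)-\psi(x')|\le C_R|x-x'|\,(r(x)+r(x'))/h$.
\item[(ii)] $\bE\,r(x)\le C_R$, and $\lim_{M\to\infty}\limsup_{h\to0}\bE[r(x);\,r(x)>M]=0$.
\item[(iii)] For every $K$, $\sup_{|y-x|\le K\sqrt h}|\delta(t)\,aa^*(t,x)\nabla\psi(y)+I|\to0$ in probability as $h\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Schauder estimate gives $|\nabla^2q|\le C_R\bar q(x)/h$ within distance $2\sqrt h$ of $x$. We use Glaeser's argument for non-negative functions. For $|y-x|\le\sqrt h$ and $0<\rho\le\sqrt h$, Taylor's formula gives
\[
0\le q(y)-\rho|\nabla q(y)|+C_R\rho^2\bar q(x)/h .
\]
Taking $\rho^2=hq(y)/\bar q(x)$ yields $|\nabla\sqrt q\,(y)|\le C_R\sqrt{\bar q(x)/h}$. This proves the first bound, which implies the second when $|x-x'|\ge\sqrt h$.

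If $|x-x'|<\sqrt h$, assume by symmetry that $q(x)\ge q(x')$, and write
\[
\psi(x)-\psi(x')=\frac{\nabla q(x)-\nabla q(x')}{q(x)}-\psi(x')\,\frac{q(x)-q(x')}{q(x)} .
\]
The first term is at most $C_R|x-x'|r(x)/h$ in norm. The last fraction is at most
\[
2\,\frac{\sqrt{q(x)}-\sqrt{q(x')}}{\sqrt{q(x)}}\le C_R|x-x'|\sqrt{r(x)/h}.
\]
The second bound follows.

(ii) Apply Lemma \ref{l:H} to a countable dense set of points $(s,y)$ in the definition of $\bar q$. This gives $\bar q(x)\,dz\le C_RP_{t-h,v}(x,dz)$. Hence $\bE\,r(x)\le C_R$, and $P_{t,v}(x,\{r>M\})\le C_R/M$.

Next, decompose $P_{t-h,v}(x,\cdot)$ according to the position at time $t+h$. If $K\sqrt h\le1$, then \eqref{exit} and Lemma \ref{l:H} give
\[
\bE[r;\,r>M]\le C_RP_{t-h,v}(x,\{r>M\})\le C_RK^{-2}+C_{R,K}P_{t,v}(x,\{r>M\}).
\]
Let $h\to0$, then $M\to\infty$, and then $K\to\infty$.

(iii) Write $\delta=\delta(t)$ and put
\[
\tilde q(y,z)=\delta^{d/2}\,G(t,x+\sqrt\delta\,y;\,v,x+\sqrt\delta\,z).
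\]
Let $\varphi$ be the density of $N(0,aa^*(t,x))$, and let $O=\{|y|\le K\}$. As in (ii), the Schauder estimate and Lemma \ref{l:H} show that $\int\|\tilde q(\cdot,z)\|_{C^{2,\theta}(O)}\,dz$ stays bounded as $h\to0$. The Gaussian approximation gives $\int\|\tilde q(\cdot,z)-\varphi(z-\cdot)\|_{L^1(O)}\,dz\to0$. The interpolation inequality $\|f\|_{C^2}\le\eps\|f\|_{C^{2,\theta}}+C_\eps\|f\|_{L^1}$ now yields
\[
\int\|\tilde q(\cdot,z)-\varphi(z-\cdot)\|_{C^2(O)}\,dz\longrightarrow0 .
\]
The rescaled variable $z$ has density $\tilde q(0,\cdot)$, which is close to $\varphi$ in $L^1$. With high probability it is therefore bounded and the integrand above is small. On that event, $\nabla_y^2\log\tilde q$ is uniformly close on $O$ to $\nabla^2\log\varphi=-(aa^*(t,x))^{-1}$.
\end{proof}

The last lemma needs only Assumption \ref{A1}.

\begin{lemma}\label{l:lip}
Let $d=1$ and $u(s,x)=P_{s,1}\arctan(x)$. For $0\le s\le1$ and $-R\le x<y\le R$,
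\[
(y-x)/C_R\le u(s,y)-u(s,x)\le C_R(y-x).
\]
\end{lemma}
\begin{proof}
Run independent copies $\xi$ and $\xi'$ from $(s,x)$ and $(s,y)$. Put $\ell_t=\xi'_t-\xi_t$ and $\Delta_t=u(t,\xi'_t)-u(t,\xi_t)$. The process $\Delta$ is a bounded martingale that vanishes when the copies meet. Hence
\[
u(s,y)-u(s,x)=\bE[\arctan\xi'_1-\arctan\xi_1;\ \text{no meeting}]\ge0 .
\]
For fixed $\rho>0$, each copy stays within $\rho/3$ of its starting point until time $1$ with a probability that is bounded below, locally uniformly in that point and uniformly in $s$. So $u(s,x+\rho)-u(s,x)$ is bounded away from $0$, locally uniformly in $(s,x)$.

Let $\lambda\ge1$ and $\rho=\lambda^{-1}\log2$. It suffices to treat the case $y-x<\rho$. Let $\vartheta$ be the first time at which $\ell_t\in\{0,\rho\}$, or $|\xi_t-x|=1$, or $t=1$. Put
\[
\Psi^-_t=e^{\lambda\ell_t}-1-(\xi_t-x)^2,\qquad \Psi^+_t=2(1-e^{-\lambda\ell_t})+(\xi_t-x)^2 .
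\]
Before $\vartheta$, the drifts of $\ell$ and $(\xi-x)^2$ are bounded by $C_R$, and $d\langle\ell\rangle_t\ge dt/C_R$. So we can fix $\lambda$, depending only on $R$, $a$ and $b$, so large that $\Psi^-$ is a submartingale and $\Psi^+$ is a supermartingale up to $\vartheta$.

Inspecting the four ways of stopping gives $\Psi^-_\vartheta\le C_R\Delta_\vartheta$ and $\Delta_\vartheta\le C_R\Psi^+_\vartheta$. For the first inequality at $\ell_\vartheta=\rho$ we use the lower bound established above. Taking expectations gives
\[
\Psi^-_s/C_R\le\Delta_s\le C_R\Psi_s^+ .
\]
Both $\Psi^-_s$ and $\Psi^+_s$ are comparable to $y-x$, which proves the lemma.
\end{proof}

\end{document}
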